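# Atomistic equilibria with surface relaxation: the Cauchy–Born rule for rough boundary data and free surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun and Schmidt constructed atomistic equilibria near solutions of Cauchy–Born elasticity on bounded domains, for boundary data tuned so that no boundary layer forms. They left surface relaxation open. We construct exact, stable equilibria with boundary layers, in every dimension and on $C^1$ domains. The clamped atoms may be displaced arbitrarily by a small fixed fraction of the lattice spacing, and free surfaces with a small fixed mismatch are allowed. We prove pointwise decay of the boundary layer and the sharp convergence rate. For free crystals with pair interactions we also obtain the limiting surface profile and the relaxed surface energy.

## 1. Introduction

### Previous results

Let $\varepsilon$ be the lattice spacing. E and Ming [7] constructed atomistic equilibria near Cauchy–Born solutions on the torus, and Ortner and Theil [14] did so on the whole space.

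For bounded domains in dimension $d\ge2$, the best result I know is that of Braun and Schmidt [5, Theorem 5.1]. They assume $d\le4$, a $C^4$ domain, a point-symmetric $C^5$ potential, and a continuum solution $y$ close in $H^4$ to a stable affine map. The atomistic boundary data must agree with a mollification of $y$ up to $K\varepsilon^\gamma$ in the discrete $H^1$ trace norm, where $d/2\le\gamma\le2$. They then find an equilibrium at discrete $H^1$ distance $O(\varepsilon^\gamma)$.

A boundary layer with strain of order one has discrete $H^1$ norm of order $\varepsilon^{1/2}$, so it is excluded when $d\ge2$. General boundary data and surface relaxation are posed as an open problem in [5, §1]. Braun's dynamic theory [4] allows large deformations but also excludes surface effects.

Binder, Luskin and Ortner [2] treat equilibria with surface relaxation in one dimension. Relaxed surface energies were found by Braides and Cicalese [3] in one dimension, and by Theil [16] in two dimensions in the limit of vanishing mismatch. Rosakis [15] computes unrelaxed surface energies.

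### What is new

1. **Rough boundary data.** All clamped atoms may be displaced independently by $\sigma\varepsilon$, with $\sigma$ small but independent of $\varepsilon$. More generally, the perturbation may have $C^{0,1-\theta}$ seminorm $\sigma\varepsilon^\theta$ for any $\theta\in(0,1]$. The result fails for $\theta=0$.
2. **Free surfaces.** Curved, atomically rough free surfaces with a small fixed mismatch $\mu$ are allowed, alone or together with clamped boundary components. In this regime, and when the two parts of the boundary do not touch, this settles the case asked for by Ericksen [9, p. 207]. It does not use the tuned ghost-atom forces of [5].
3. **Weaker hypotheses.** We allow every $d$, $C^1$ domains, $C^3$ potentials without symmetry, and stable solutions $y\in C^{1,\alpha}$ that need not be close to an affine map.
4. **Estimates.** For $\theta=1$ and every small $\eta>0$, the strain error at $z$ is at most
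$$C(\sigma+\mu)\Big(\frac{\varepsilon}{\varepsilon+\operatorname{dist}(z,\partial\Omega)}\Big)^{1-\eta}+C\varepsilon^{\alpha-\eta}.$$
The discrete $H^1$ error is at most $C(\sigma+\mu)\varepsilon^{1/2}+C\varepsilon^\alpha$, and the exponent $1/2$ is sharp.
5. **Surface energy.** For free crystals with pair interactions, the boundary layer converges to a half-space profile. The energy has a surface term at fixed mismatch, in every dimension $d\ge2$.

For small $\varepsilon$, our main theorem covers all the data of [5, Theorem 5.1]; see §6. We do not treat large mismatch, edges, or touching clamped and free parts. Our equilibria are local minimizers, whereas [16] concerns global ones.

### Method

The restriction $\gamma\ge d/2$ in [5] comes from bounding the maximal strain by its $\ell^2$ norm. We replace this step by a pointwise bound on the lattice Green's function that holds up to the boundary and is summable over hypersurfaces.

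We prove that bound by the compactness method of Avellaneda and Lin [1]. Related results for continuum systems over rough boundaries are in [12, 18], and lattice Green's functions are used for defects and cracks in [8, 6]. An atomistic Gårding inequality appears in [4], and consistency in stress form in [14]. Our fixed point argument follows an idea from the potential theory of Kalton and Verbitsky [11].

## 2. Setting and results

### The crystal

Let $\Omega\subset\mathbb R^d$ be bounded, open and connected, with $C^1$ boundary $\Gamma_D\cup\Gamma_F$. The clamped part $\Gamma_D$ and the free part $\Gamma_F$ are closed and disjoint, and either may be empty. We work in lattice units and put
$$N=1/\varepsilon,\quad \Omega_N=N\Omega,\quad \Delta(x)=1+\operatorname{dist}(x,\partial\Omega_N),\quad \Sigma_t=\{x:\operatorname{dist}(x,N\Gamma_F)\le t\}.$$

Let $\mathcal R=-\mathcal R\subset\mathbb Z^d\setminus\{0\}$ be finite and generate $\mathbb Z^d$. Let $W:(\mathbb R^d)^{\mathcal R}\to(-\infty,\infty]$ be the site potential. Write $A\mathcal R=(A\rho)_{\rho\in\mathcal R}$ and $W_{\rm CB}(A)=W(A\mathcal R)$. Put $R_0=\max\{\max_{\mathcal R}|\rho|,\sqrt d/2\}$, fix any $a\ge2R_0$, and set $L=12a$.

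The set of *atoms* is any $\Lambda\subset\mathbb Z^d$ that coincides with $\Omega_N\cap\mathbb Z^d$ outside $\Sigma_a$. The *clamped* atoms are
$$\Lambda_D=\{x\in\Lambda:\operatorname{dist}(x,N\Gamma_D)\le2R_0\}.$$
Let $X$ be the space of maps $\Lambda\to\mathbb R^d$ that vanish on $\Lambda_D$.

For $u:\Lambda\to\mathbb R^d$ put $D_\rho u(x)=u(x+\rho)-u(x)$ if $x+\rho\in\Lambda$, and $D_\rho u(x)=0$ otherwise. Write
$$Du=(D_\rho u)_{\rho\in\mathbb Z^d,\ 0<|\rho|\le L},\qquad D_{\mathcal R}u=(D_\rho u)_{\rho\in\mathcal R}.$$
A *field* is a function on $\Lambda$ with values in the same space as $Du$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to unweighted $\ell^2(\Lambda)$, and $\|\cdot\|_B$ refers to $\ell^2(\Lambda\cap B)$. Balls are open. A *cube* is a closed unit lattice cube.

Each atom has a potential $W_x$, which is a function of $\xi=Du(x)$:

- If $x\in\Sigma_{2a}$, then $W_x$ is arbitrary, subject to the hypotheses below.
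- If $\operatorname{dist}(x,N\Gamma_D)\le R_0$, then $W_x=0$.
- Every other atom is a *bulk site*, with $W_x(\xi)=W((\xi_\rho)_{\rho\in\mathcal R})$.

For $\Gamma_F=\emptyset$ and $d\le4$, this is exactly the model of [5].

Let $\pi:\mathbb Z^d\to\Lambda$ select a nearest atom, and let $Iu$ be the piecewise multilinear interpolant of $u\circ\pi$.

### The problem

Let $H^1_D=\{v\in H^1(\Omega;\mathbb R^d):v|_{\Gamma_D}=0\}$. Let $y$ solve
$$\int_\Omega DW_{\rm CB}(\nabla y):\nabla v=\ell(v)\qquad(v\in H^1_D)\tag{1}$$
for a linear load $\ell$, for example $\ell(v)=\int_\Omega f\cdot v$. We take $y$ to be extended to $\mathbb R^d$, and put
$$Y(x)=Ny(x/N),\qquad \ell_N(\varphi)=N^d\,\ell\big(N^{-1}I\varphi(N\cdot)\big).$$

Let $h:\Lambda\to\mathbb R^d$ be an extension of a perturbation of the boundary data, and let the field $G$ describe a perturbation of the load. The deformation $Y+h+w$, with $w\in X$, has energy
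$$E(w)=\sum_{x\in\Lambda}W_x\big(D(Y+h+w)(x)\big)-\ell_N(w)-\langle G,Dw\rangle .$$
Put $K_x=\nabla^2W_x(DY(x))$ and $H[u,\varphi]=\sum_xK_x[Du(x),D\varphi(x)]$.

An unloaded free crystal can rotate, so we single out the *floating case*. In this case $\Gamma_D=\emptyset$, $\ell=0$, $G=0$, $h=0$, $y(z)=A_0z$ with $A_0$ invertible, and all $W_x$ are frame indifferent. We then put
$$\omega(v)=\operatorname{skew}\int_\Omega\nabla v\,A_0^{-1}.$$
In all other cases put $\omega=0$. Write $\omega_N(\varphi)=\omega(N^{-1}I\varphi(N\cdot))$.

### Hypotheses

Fix $M\ge1$ and $\alpha\in(0,1]$.

**(A1) Regularity.** We have $\|\nabla y\|_{C^{0,\alpha}(\mathbb R^d)}\le M$, and $|A_0^{-1}|\le M$ in the floating case. The potential $W$ is $C^3$ on the $1/M$-neighbourhood of $\{\nabla y(z)\mathcal R:z\in\overline\Omega\}$. For $x\in\Lambda\cap\Sigma_{2a}$, the potential $W_x$ is $C^3$ on the $1/M$-neighbourhood of $DY(x)$. Derivatives of orders one to three are bounded there by $M$.

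**(A2) Bulk stability.** For $z\in\overline\Omega$ and finitely supported $\varphi:\mathbb Z^d\to\mathbb R^d$,
$$\sum_{\mathbb Z^d}\nabla^2W(\nabla y(z)\mathcal R)[D_{\mathcal R}\varphi,D_{\mathcal R}\varphi]\ge M^{-1}\sum_{\mathbb Z^d}|D_{\mathcal R}\varphi|^2 .$$
In the notation of [5], this says $\lambda_{\rm atom}(\nabla y(z))\ge1/M$.

**(A3) Surface stability.** $H[\varphi,\varphi]\ge M^{-1}\|D\varphi\|^2$ for all $\varphi\in X$ supported in a ball of radius $N/M$ centred on $N\Gamma_F$. This is void if $\Gamma_F=\emptyset$.

**(A4) Continuum stability.** For $v\in H^1_D$,
$$\int_\Omega D^2W_{\rm CB}(\nabla y)[\nabla v,\nabla v]+|\omega(v)|^2\ge M^{-1}\int_\Omega|\nabla v|^2 .$$

The *mismatch* is the size of the bond forces at the free surface:
$$\mu=\max_{x\in\Lambda\cap\Sigma_{2a}}|\nabla W_x(DY(x))|+\max_{z\in\Gamma_F}|\nabla W(\nabla y(z)\mathcal R)|,$$
with $\mu=0$ if $\Gamma_F=\emptyset$.

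Constants depend only on $\Omega,\Gamma_D,\mathcal R,a,M,\alpha$ and the exponents $\eta,\theta$ below. In particular, **they do not depend on $N$ or $\mu$**. Throughout, $N$ exceeds such a constant. If $\Gamma_D=\emptyset$, uniqueness is understood up to translations.

### Results

Let $D'h(x)$ be $Dh(x)$ with the entries on which $W_x$ does not depend replaced by zero. Define
$$b=|D'h|+|G|+\mu\Delta^{-2}+N^{-\alpha},\qquad J_\beta b(x)=\sum_{z\in\Lambda}(1+|x-z|)^{\beta-d}\,b(z).$$

**Theorem 1.** Assume (A1)–(A4) and let $0<\eta<\alpha/2$. There are $\delta,r_1,C,N_0>0$ with the following property. If $N\ge N_0$ and $\max J_{2\eta}b\le\delta$, then $E$ has exactly one critical point $w$ in
$$\mathcal U=\{\hat w\in X:\ \max|D\hat w|<r_1,\ \omega_N(\hat w)=0\}.$$
It is a local minimizer of $E$ on $X$ and the strict minimizer of $E$ on $\mathcal U$. Moreover,
$$|Dw(x)|\le CJ_\eta b(x)\quad(x\in\Lambda),\qquad \|Dw\|\le C\|b\|,\tag{2}$$
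$$\|D(w-\hat w)\|\le C\sup\{E'(\hat w)\varphi:\varphi\in X,\ \|D\varphi\|\le1\}\qquad(\hat w\in\mathcal U).\tag{3}$$

**Theorem 2.** Assume (A1)–(A4), $G=0$, $0<\theta\le1$ and $0<2\eta<\min\{\alpha,\theta\}$. Let $g:\Lambda_D\to\mathbb R^d$ satisfy
$$|g(x)-g(x')|\le\sigma|x-x'|^{1-\theta}\qquad(x\ne x').$$
There are $\delta,C,N_0>0$ such that, if $\sigma+\mu\le\delta$ and $N\ge N_0$, then Theorem 1 applies to an extension $h$ of $g$. The resulting equilibrium $Y+u$, where $u=h+w$, satisfies $u=g$ on $\Lambda_D$ and
$$|Du|\le C\big(\sigma\Delta^{\eta-\theta}+\mu\Delta^{\eta-1}+N^{\eta-\alpha}\big).\tag{4}$$
If $\theta=1$, then also
$$N^{-d/2}\|Du\|\le C\big((\sigma+\mu)N^{-1/2}+N^{-\alpha}\big).\tag{5}$$

The left side of (5) is the discrete $H^1$ error of the rescaled deformation $\varepsilon(Y+u)(\cdot/\varepsilon)$.

**Pair interactions.** The hypotheses can be verified for standard models. Let $d\ge2$ and $W(\xi)=\frac12\sum_{\mathcal R}V_\rho(|\xi_\rho|)$ with $V_\rho=V_{-\rho}$. In $\Sigma_a$, let $\Lambda$ consist of the vertices of the cubes meeting $\Omega_N$. In $\Sigma_{2a}$, let $W_x$ be $W$ with the bonds to missing atoms deleted.

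Fix an invertible matrix $A_1$ and a set $\mathcal R_1\subset\mathcal R$ that makes the unit cell *rigid*. This means that every $\varphi:\{0,1\}^d\to\mathbb R^d$ with
$$A_1\rho\cdot(\varphi(x+\rho)-\varphi(x))=0\qquad(\rho\in\mathcal R_1;\ x,x+\rho\in\{0,1\}^d)$$
has the form $SA_1x+p$ with $S$ skew. Examples are the square lattice with diagonals [10], and the triangular and fcc lattices with nearest neighbours. The fcc cell consists of an octahedron and two tetrahedra.

Fix $M_1$. Assume that each $V_\rho$ is $C^3$, with derivatives bounded by $M_1$, within $1/M_1$ of $|A_1\rho|$. Assume also that $V_\rho''(|A_1\rho|)\ge1/M_1$ for $\rho\in\mathcal R_1$, that $\|\nabla y\|_{C^{0,\alpha}}\le M_1$, and that
$$|V'_\rho(|A_1\rho|)|\le m,\quad V''_\rho(|A_1\rho|)\ge-m\quad(\rho\in\mathcal R),\qquad\sup|\nabla y-A_1|\le m .$$

**Proposition 3.** Suppose that $\Gamma_D\ne\emptyset$ or that the crystal is floating. There are $m_0,M,C>0$ such that, for all $m\le m_0$ and all large $N$, (A1)–(A4) hold and $\mu\le Cm$.

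For the last result, let $\operatorname{sd}_N$ be the signed distance to $\partial\Omega_N$, positive inside. Let $\nu(p)$ be the outer normal of $\Omega$. Let $\Lambda_{\nu,t}$ be the vertex set of the cubes meeting $\{z:z\cdot\nu<t\}$.

**Theorem 4.** Consider the floating case of Proposition 3, with potentials and $A_0$ independent of $N$ and with $m$ sufficiently small. Let $Y+u_N$ be the equilibrium of Theorem 2.

(i) Along a sequence $N\to\infty$, let $x_N\in\mathbb Z^d$ satisfy $x_N/N\to p\in\partial\Omega$ and $\operatorname{sd}_N(x_N)\to t\notin\nu(p)\cdot\mathbb Z^d$. Then $Du_N(x_N+\cdot)$ converges pointwise on $\Lambda_{\nu(p),t}$. The limit depends on the sequence only through $(\nu(p),t)$.

(ii) Suppose that for almost every $p$, the normal $\nu(p)$ is not a multiple of an integer vector. This holds, for example, if $\Omega$ is strictly convex. Then
$$\sum_{x\in\Lambda}W_x\big(D(Y+u_N)(x)\big)=W_{\rm CB}(A_0)\,\#\Lambda+N^{d-1}\int_{\partial\Omega}\gamma_{\rm s}(\nu)\,dS+o(N^{d-1}),$$
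where $\gamma_{\rm s}$ is given in terms of the profiles of (i) by formula (16).

## 3. Interpolation and stability

The boundary $\partial\Omega$ is covered by finitely many Lipschitz graphs. Hence
$$\#\{z\in\mathbb Z^d\cap B_r(x):\Delta(z)\le t\}\le Cr^{d-1}t\qquad(r,t\ge1).\tag{6}$$

**Lemma 5.** Let $x,x'$ be vertices of a cube meeting $\overline{\Omega_N}$. Then $|\pi x-x|\le5a$, and $u(\pi x')-u(\pi x)$ is zero or an entry of $Du(\pi x)$. If the cube meets $N\Gamma_D$, then $\pi x$ is clamped. In particular, $I\varphi=0$ on $N\Gamma_D$ for $\varphi\in X$. For concentric balls,
$$\int_{\Omega_N\cap B_r}|\nabla Iu|^2\le C\|Du\|^2_{B_{r+L}},\qquad \|u\|_{B_r}^2\le C\int_{\Omega_N\cap B_{r+L}}|Iu|^2+C\|Du\|^2_{B_r}.\tag{7}$$

*Proof.* Since $\partial\Omega$ is $C^1$ and $N$ is large, each point of $\overline{\Omega_N}$ is within $3a$ of a point of $\Omega_N$ at distance more than $2a$ from the boundary. As $\sqrt d\le a$, it is therefore within $4a$ of all vertices of a *full* cube, meaning a cube in $\Omega_N$ whose vertices are atoms. This gives $|\pi x-x|\le5a$ and $|\pi x-\pi x'|\le11a\le L$. The first claim and the first inequality follow.

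Every atom is within $5a$ of all vertices of a full cube. On that cube, the $L^2$ norm of $Iu$ controls the vertex values. This gives the second inequality.

Now let the cube meet $N\Gamma_D$. If $x\in\Lambda$, it is clamped because $\sqrt d\le2R_0$. Otherwise some $\pi x\pm e_i$ is closer to $x$ than $\pi x$ is, and so is not an atom. Then $\pi x$ is within distance $1$ of $N\Gamma_D$ and is clamped. ∎

In particular, $Du=0$ only for constant $u$.

Write $\mathbb K(z)=\nabla^2W(\nabla y(z)\mathcal R)$, extended by zero to the entries $\rho\notin\mathcal R$. By (A1), $|K_x|\le C$ at all sites, and $|K_x-\mathbb K(x/N)|\le CN^{-\alpha}$ at bulk sites.

**Lemma 6.** There are $s,c_0>0$ such that $H[\varphi,\varphi]\ge2c_0\|D\varphi\|^2$ for all $\varphi\in X$ supported in a ball of radius $sN$.

*Proof.* Take $s\le1/(4M)$. If the ball meets $\Sigma_{4L}$, apply (A3).

Otherwise extend $\varphi$ by zero to $\varphi^0$ on $\mathbb Z^d$. Then $D\varphi=0$ on $\Sigma_{2a}$, and $D_{\mathcal R}\varphi^0$ is supported on bulk sites. On its support, $|K_x-\mathbb K(z)|\le C(s+N^{-1})^\alpha$ for a single $z\in\overline\Omega$. For small $s$, (A2) gives
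$$H[\varphi,\varphi]\ge(2M)^{-1}\sum_{\mathbb Z^d}|D_{\mathcal R}\varphi^0|^2 .$$
The last sum controls $\|D\varphi\|^2$ because $\mathcal R$ generates $\mathbb Z^d$. ∎

Call a form $\tilde H[u,\varphi]=\sum_x\tilde K_x[Du,D\varphi]$ *admissible* if the $\tilde K_x$ are symmetric and
$$|\tilde K_x-K_x|\le c_0\Delta(x)^{-1/2}.$$
Admissible forms satisfy Lemma 6 with $c_0$ in place of $2c_0$. Forms other than $H$ are needed only for Theorem 4.

**Lemma 7.** Let $\tilde H$ be admissible, $t\ge1$ and $r\le sN$. Let $\chi:\mathbb R^d\to[0,1]$ be $1/t$-Lipschitz and vanish outside a ball $B_r$. If $\chi u\in X$, then
$$c\big(\|\chi Du\|^2+\|D(\chi^2u)\|^2\big)\le\tilde H[u,\chi^2u]+Ct^{-2}\|u\|^2_{B_{r+2L}}.$$

*Proof.* Put $u^*(x)=t^{-1}\max\{|u(z)|:z\in\Lambda,\ |z-x|\le L\}$ on $B_{r+L}$, and $u^*=0$ elsewhere. The discrete product rule gives
$$D(\chi u)=\chi Du+\zeta_1,\qquad D(\chi^2u)=\chi D(\chi u)+\zeta_2,$$
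with $|\zeta_1|\le Cu^*$ and $|\zeta_2|\le C(\chi+t^{-1})u^*$. Since $|Du|\le Ctu^*$ on $B_{r+L}$, we have $|Du||\zeta_2|\le C(|D(\chi u)|+u^*)u^*$. Therefore
$$\tilde H[u,\chi^2u]=\tilde H[\chi u,\chi u]-\sum\tilde K[\zeta_1,D(\chi u)]+\sum\tilde K[Du,\zeta_2]\ge\tfrac{c_0}2\|D(\chi u)\|^2-C\|u^*\|^2 .$$
The two product formulas now give the claim. ∎

We draw two consequences. First, fix finitely many smooth functions $\chi_j\ge0$, each supported in a ball of radius $s$, with $\sum\chi_j^2\le1$ everywhere and equality near $\overline\Omega$. Summing Lemma 7 for the functions $\chi_j(\cdot/N)$ gives the Gårding inequality
$$H[\varphi,\varphi]\ge c\|D\varphi\|^2-CN^{-2}\|\varphi\|^2\qquad(\varphi\in X).\tag{8}$$

Second, say that $u\in X$ is a *solution in $B$ with datum $F$* if $\tilde H[u,\varphi]=\langle F,D\varphi\rangle$ for all $\varphi\in X$ supported in $B$. For a solution in $B_{3t}$ with $2L\le t\le sN/2$, Lemma 7 applied to $u-p$ gives the Caccioppoli inequality
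$$\|Du\|^2_{B_t}\le Ct^{-2}\|u-p\|^2_{B_{3t}}+C\|F\|^2_{B_{3t}}.\tag{9}$$
Here $p=0$, or $p\in\mathbb R^d$ is arbitrary if $B_{3t}$ contains no clamped atom.

### Continuum limits

Consider a sequence of problems satisfying (A1)–(A4) with the same constants, with $N_n\to\infty$ and admissible forms $H_n$. The potentials, the sets of atoms and $y$ may all vary with $n$. Choose centres $x_n$ and radii $r_n\to\infty$, and put $U_n=(\Omega_{N_n}-x_n)/r_n$. We use two scalings and pass to subsequences freely.

- *Global:* $x_n=0$ and $r_n=N_n$. Then $U_n=U:=\Omega$, and $\mathbb K_n\to\mathbb K_\infty$ uniformly by Arzelà–Ascoli.
- *Local:* $x_n\in\Lambda_n$ and $r_n/N_n\to0$. Then $U_n$ converges to a set $U$, which is $\mathbb R^d$ or a half-space with $0\in\overline U$. In the half-space case the boundaries converge locally as $C^1$ graphs and are either all clamped or all free. The functions $\mathbb K_n((x_n+r_n\cdot)/N_n)$ converge locally uniformly to a constant $\mathbb K_\infty$.

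Put $Q[v,\phi]=\int_U\mathbb K_\infty[\nabla v\,\mathcal R,\nabla\phi\,\mathcal R]$. For $\phi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ and lattice functions $u_n$, write
$$\phi_n(x)=r_n\phi\big((x-x_n)/r_n\big),\qquad v_n(z)=r_n^{-1}Iu_n(x_n+r_nz).$$

**Lemma 8.** Let $\operatorname{supp}\phi\subset B_R(0)$. Suppose that $r_n^{-d}\|Du_n\|^2_{B_{Rr_n}(x_n)}$ is bounded and that $v_n\to v$ in $L^2_{\rm loc}(U\cap B_R)$, where $v\in H^1(U\cap B_R)$. Then $r_n^{-d}H_n[u_n,\phi_n]\to Q[v,\phi]$.

*Proof.* The fields $D\phi_n$ are uniformly bounded. By (6) and Cauchy–Schwarz, the sites with $\Delta\le\kappa r_n$ contribute $O(\kappa^{1/2})$.

On the remaining sites, the rescaled coefficients converge uniformly to $\mathbb K_\infty$, and $D_\rho\phi_n$ converges uniformly to $\nabla\phi\,\rho$. The step functions $r_n^{-1}u_n(\lfloor x_n+r_nz\rfloor)$ differ from $v_n$ by $O(r_n^{-1})$ in $L^2_{\rm loc}(U\cap B_R)$, so they converge to $v$. Their difference quotients $D_\rho u_n(\lfloor x_n+r_nz\rfloor)$ are bounded in $L^2_{\rm loc}$, so they converge weakly to $\nabla v\,\rho$. Let $n\to\infty$ and then $\kappa\to0$. ∎

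Define $\mathcal H[u,\varphi]=H[u,\varphi]+N^d\,\omega_N(u):\omega_N(\varphi)$.

**Proposition 9.** $\mathcal H[u,u]\ge c\|Du\|^2$ for all $u\in X$.

*Proof.* Otherwise there is a sequence in the global scaling with
$$N_n^{-d}\|Du_n\|^2=1,\qquad \limsup N_n^{-d}\mathcal H_n[u_n,u_n]\le0 .$$
If $\Gamma_D=\emptyset$, normalize $\int_\Omega v_n=0$. By Lemma 5 and Poincaré's inequality, we may assume $v_n\to v$ weakly in $H^1_D$ and strongly in $L^2$. We may also assume that the functionals $\omega$ converge to some $\omega_\infty$.

Let $\phi$ be smooth and vanish near $\Gamma_D$. Write
$$H_n[u_n,u_n]=H_n[u_n-\phi_n,u_n-\phi_n]+2H_n[u_n,\phi_n]-H_n[\phi_n,\phi_n].$$
Apply (8) and (7) to the first term and Lemma 8 to the others. This gives
$$\liminf N_n^{-d}H_n[u_n,u_n]\ge2Q[v,\phi]-Q[\phi,\phi]-C\|v-\phi\|^2_{L^2(\Omega)}.$$
Letting $\phi\to v$ in $H^1$, we obtain $Q[v,v]+|\omega_\infty(v)|^2\le0$. Hypothesis (A4) passes to the limit, so $v=0$. But then (7) and (8) give $\liminf N_n^{-d}H_n[u_n,u_n]\ge c>0$, a contradiction. ∎

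## 4. The Green's function

In the local scaling, the *test functions* are $C_c^\infty(U)$ if $\partial U$ is clamped, and $C_c^\infty(\mathbb R^d)$ otherwise. For a test function $\phi$ we have $\phi_n\in X$ for large $n$. Lemmas 6 and 8 then give
$$Q[\phi,\phi]\ge c_0\int_U|\nabla\phi|^2 .$$

We use the following classical estimate for such coercive constant-coefficient forms. Let $v\in H^1(U\cap B_{1/2})$, with $v=0$ on $\partial U\cap B_{1/2}$ if $\partial U$ is clamped. Suppose $Q[v,\phi]=0$ for all test functions supported in $B_{1/2}$. Then
$$\sup_{U\cap B_{1/8}}|\nabla v|\le C\|\nabla v\|_{L^2(U\cap B_{1/2})},\tag{10}$$
where $C$ depends only on $d$, $c_0$ and the bound on the coefficients.

This follows from Nirenberg's difference quotient method [13] on balls and half-balls. Coercivity bounds all tangential derivatives of $\nabla v$. It also implies the Legendre–Hadamard condition, so the equation can be solved for the second normal derivative. All derivatives are then bounded in $L^2$, and Sobolev embedding gives (10).

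Put $N_*=N(1+\operatorname{diam}\Omega)$, which exceeds $\operatorname{diam}\Lambda$.

**Proposition 10.** Let $\tilde H$ be admissible, $x\in\Lambda$ and $1\le r\le N_*$. If $u$ is a solution in $B_r(x)$ with datum $F$, then
$$|Du(x)|^2\le Cr^\eta\Big(r^{-d}\|Du\|^2_{B_r(x)}+\max_{B_r(x)}|F|^2\Big).$$

*Proof.* Put
$$\Theta_n(r)=\max\Big\{r^{-d}\|Du\|^2_{B_r(x)},\ n\max_{B_r(x)}|F|^2\Big\}.$$
We claim that there are constants $\tau\in(0,1/40)$ and $n\in\mathbb N$ such that every solution in $B_r(x)$ satisfies
$$\Theta_n(\tau r)\le\tau^{-\eta}\Theta_n(r)\qquad\text{if }n\le r\le N/n.\tag{11}$$

The proposition follows from this claim. Start from the radius $\min\{r,N/n\}\ge cr$, and iterate (11) until the radius $r'$ is less than $n$. Then $|Du(x)|^2\le n^d\Theta_n(r')\le Cr^\eta\Theta_n(r)$.

To prove the claim, fix $\tau$, to be chosen below, and suppose (11) fails for every $n$. Normalizing $\Theta_n(r_n)=1$, we obtain a sequence in the local scaling with
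$$r_n^{-d}\|Du_n\|^2_{B_{r_n}(x_n)}\le1,\qquad\max_{B_{r_n}(x_n)}|F_n|^2\le\frac1n,\qquad(\tau r_n)^{-d}\|Du_n\|^2_{B_{\tau r_n}(x_n)}>\tau^{-\eta}.$$
By (7), $\int_{U_n\cap B_{3/4}}|\nabla v_n|^2\le C$. Extend $v_n|_{U_n}$ to $B_{1/2}$ as follows.

- If $\partial U$ is clamped and meets $B_{1/2}$, extend by zero and put $p_n=0$. By Lemma 5 the extension is in $H^1$. For large $n$ it vanishes on a fixed open subset of $B_{1/2}$.
- Otherwise extend, where necessary, by reflection across the graph $\partial U_n$, and let $p_n$ be the mean over $B_{1/2}$. Since $0\in\overline U$, the reflection uses only values in $U_n\cap B_{3/4}$ for large $n$.

In both cases $v_n-p_n$ is bounded in $H^1(B_{1/2})$. A subsequence converges to some $v$, weakly in $H^1$ and strongly in $L^2$. By Lemma 8 and the bound on $F_n$, we have $Q[v,\phi]=0$ for all test functions supported in $B_{1/2}$. So (10) gives $|\nabla v|\le C$ on $U\cap B_{1/8}$.

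If $\partial U$ is clamped and meets $B_{5\tau}$, put $p=0$, and note that $p_n=0$ as well. Otherwise put $p=v(0)$, and note that $B_{3\tau r_n}(x_n)$ contains no clamped atom for large $n$. In both cases $|v-p|\le C\tau$ on $U\cap B_{4\tau}$.

Apply (9) with $t=\tau r_n$ and the constant $r_n(p_n+p)$, and then apply (7). This gives
$$\limsup_n\,(\tau r_n)^{-d}\|Du_n\|^2_{B_{\tau r_n}(x_n)}\le C\tau^{-d-2}\int_{U\cap B_{4\tau}}|v-p|^2\le C_* .$$
The constant $C_*$ is independent of $\tau$ and of the sequence. Choosing $\tau$ with $\tau^{-\eta}>C_*$ gives a contradiction. ∎

For a field $F$, let $u\in X$ solve $\mathcal H[u,\varphi]=\langle F,D\varphi\rangle$ for all $\varphi\in X$, and put $TF=Du$. By Proposition 9, $T$ is well defined and symmetric, and $\|TF\|\le C\|F\|$. Its kernel $T(x,z)$ is the mixed second difference of the Green's function.

**Proposition 11.** $|T(x,z)|\le C(1+|x-z|)^{\eta-d}$ for all $x,z\in\Lambda$. Hence $|TF|\le CJ_\eta|F|$.

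*Proof.* By Lemma 5, the entries of $\omega_N(u)$ have the form $N^{-d}\langle\Phi_j,Du\rangle$ with $|\Phi_j|\le C$. So $u$ is a solution for the form $H$, in every ball, with datum
$$F-\sum_j\lambda_j\Phi_j,\qquad \lambda_j=N^{-d}\langle\Phi_j,TF\rangle .$$
Since $|\lambda_j|\le CN^{-d/2}\|F\|$, Proposition 10 gives
$$|TF(x)|\le Cr^{\eta/2}\Big(r^{-d/2}\|F\|+\max_{B_r(x)}|F|\Big)\qquad(1\le r\le N_*).\tag{12}$$
In particular, $|T\Phi_j|\le CN^{\eta/2}$.

For $|x-z|<2$, the claim follows from the $\ell^2$ bound on $T$. Otherwise let $r=|x-z|/2$, and let $F^0$ be a field of norm one supported at $x$. Apply (12) to fields vanishing on $B_r(x)$ and use the symmetry of $T$. This gives
$$\|TF^0\|_{\Lambda\setminus B_r(x)}\le Cr^{(\eta-d)/2}.$$
The numbers $\lambda_j$ belonging to $F^0$ satisfy $|\lambda_j|=N^{-d}|\langle T\Phi_j,F^0\rangle|\le CN^{\eta/2-d}$. The ball $B_r(z)$ is disjoint from $B_r(x)$, so Proposition 10 on $B_r(z)$ gives
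$$|TF^0(z)|\le Cr^{\eta/2}\big(r^{\eta/2-d}+N^{\eta/2-d}\big)\le Cr^{\eta-d}.\qquad∎$$

## 5. Proof of Theorem 1

**Lemma 12.** There is a field $F$ with $|F|\le C(\mu\Delta^{-2}+N^{-\alpha})$ such that
$$\sum_x\nabla W_x(DY(x))\cdot D\varphi(x)-\ell_N(\varphi)=\langle F,D\varphi\rangle\qquad(\varphi\in X).$$

*Proof.* The sites in $\Sigma_{2a}$ contribute a term of the required form. For the rest, put $\delta_i\varphi(x)=\varphi(\pi(x+e_i))-\varphi(\pi x)$ and
$$P(z)=DW_{\rm CB}(\nabla y(z/N))=\sum_\rho\partial_\rho W(\nabla y(z/N)\mathcal R)\otimes\rho .$$

For each $\rho\in\mathcal R$, fix a shortest nearest-neighbour path from $0$ to $\rho$. It stays within distance $R_0$ of $0$, so its translate by a bulk site $x$ consists of atoms. Thus
$$D_\rho\varphi(x)=\sum_{i,q}c_i^\rho(q)\,\delta_i\varphi(x+q),\qquad\sum_qc_i^\rho(q)=\rho_i,$$
where $c_i^\rho(q)=\pm1$ if the path uses the edge $[q,q+e_i]$, and $c_i^\rho(q)=0$ otherwise.

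Also $\partial_iI\varphi(z)=\sum_x\zeta_i(z-x)\delta_i\varphi(x)$, where $\zeta_i\ge0$ has integral one and is supported in the cubes containing $[0,e_i]$. By (1), $\ell_N(\varphi)=\int_{\Omega_N}P:\nabla I\varphi$.

The remaining terms therefore equal $\sum f_i(x)\cdot\delta_i\varphi(x)$, summed over the edges $[x,x+e_i]$ of cubes meeting $\Omega_N$, where
$$f_i(x)=\sum_{\rho,\,q:\ x-q\text{ bulk}}c_i^\rho(q)\,\partial_\rho W(D_{\mathcal R}Y(x-q))-\int_{\Omega_N}\zeta_i(z-x)P(z)e_i\,dz .$$
There are three cases.

- If $x\in\Sigma_L$, both terms are $O(\mu+N^{-\alpha})$.
- If $x\notin\Sigma_L$ and neither endpoint is an unclamped atom, then each endpoint is clamped or is a vertex of a cube meeting $N\Gamma_D$. By Lemma 5, $\delta_i\varphi(x)=0$, and we drop the edge.
- Otherwise $x\notin\Sigma_L$ and one endpoint lies in $\Omega_N$ at distance more than $2R_0$ from $N\Gamma_D$. Then $x-q$ is a bulk site whenever $c_i^\rho(q)\neq0$, and $\zeta_i(\cdot-x)$ is supported in $\Omega_N$. Both terms equal $P(x)e_i+O(N^{-\alpha})$, so $f_i(x)=O(N^{-\alpha})$.

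Finally, each $\delta_i\varphi(x)$ is zero or an entry of $D\varphi(\pi x)$, and $|\pi x-x|\le5a$. Collecting coefficients gives $F$. ∎

**Existence for the penalized energy.** Put $\mathcal E(w)=E(w)+\frac12N^d|\omega_N(w)|^2$ and
$$\mathcal N_x(\xi)=\nabla W_x(DY(x)+\xi)-\nabla W_x(DY(x))-K_x\xi .$$
For $|\xi|,|\xi'|\le1/(2M)$, hypothesis (A1) gives
$$|\mathcal N_x(\xi)-\mathcal N_x(\xi')|\le C(|\xi|+|\xi'|)|\xi-\xi'| .$$
By Lemma 12,
$$\mathcal E'(w)\varphi=\mathcal H[w,\varphi]+\big\langle F-G+KD'h+\mathcal N(D'h+Dw),\,D\varphi\big\rangle.\tag{13}$$
So any fixed point of
$$\Psi(\xi)=T(G-F-KD'h)-T\mathcal N(D'h+\xi)$$
has the form $Dw$, with $w\in X$ a critical point of $\mathcal E$.

Put $k_\beta(x)=(1+|x|)^{\beta-d}$ and $Z=J_\eta b$. Then $0<b\le Z\le\delta$. Since $2\eta<d$, we have $k_\eta*k_\eta\le Ck_{2\eta}$ on $\mathbb Z^d$, and hence $J_\eta Z\le C\delta$.

One of $|x-z|$ and $|z-z'|$ is at least $|x-z'|/2$. Therefore
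$$k_\eta(x-z)k_\eta(z-z')\le2^dk_\eta(x-z')\big(k_\eta(x-z)+k_\eta(z-z')\big).$$
Multiplying by $Z(z)b(z')$ and summing over $z$ and $z'$ gives
$$J_\eta(Z^2)\le C\delta Z.\tag{14}$$

By Proposition 11, $|T(G-F-KD'h)|\le C_1Z$. If $|\xi|,|\xi'|\le2C_1Z$ and $\delta$ is small, then Proposition 11 and (14) give
$$|\Psi(\xi)|\le(C_1+C\delta)Z,\qquad|\Psi(\xi)-\Psi(\xi')|\le C\delta Z\,\max\big(|\xi-\xi'|/Z\big).$$
For small $\delta$, the map $\Psi$ is thus a contraction of $\{|\xi|\le2C_1Z\}$ in the norm $\max(|\xi|/Z)$. We obtain a critical point $w$ of $\mathcal E$ with $|Dw|\le2C_1Z$.

**Removing the penalty.** Only the floating case needs an argument. By (6) and Lemma 5,
$$N^{-d}\int_{\Omega_N}\nabla I(Y+w)=|\Omega|A_0+O(N^{-1}+\delta).$$
Hence, for every skew matrix $S$,
$$S:\omega_N\big(S(Y+w)\big)\ge\tfrac12|\Omega|\,|S|^2.\tag{15}$$
Frame indifference gives $E'(w)[S(Y+w)]=0$. Test $\mathcal E'(w)=0$ with $S(Y+w)$ for $S=\omega_N(w)$. Then (15) gives $\omega_N(w)=0$, and so $E'(w)=0$.

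**Stability and uniqueness.** Choose $r_1$ small, and then $\delta$ so small that $w\in\mathcal U$. By Proposition 9 and (A1),
$$\mathcal E''(\hat w)[\varphi,\varphi]\ge c\|D\varphi\|^2\qquad\text{whenever }\max|D\hat w|<r_1 .$$
At points of $\mathcal U$ we have $\mathcal E=E$ and $\mathcal E'=E'$. Uniform convexity therefore gives uniqueness and strict minimality in $\mathcal U$. It also gives
$$c\|D(\hat w-w)\|^2\le E'(\hat w)(\hat w-w),$$
which proves (3). Taking $\hat w=0$ and using (13) gives $\|Dw\|\le C\|b\|$.

Outside the floating case, $\mathcal U$ is open in $X$. In the floating case, (15) and the implicit function theorem show that every deformation near $Y+w$ can be rotated into $Y+\mathcal U$, and this does not change its energy. So $w$ is a local minimizer on $X$ in all cases. ∎

## 6. Rough boundary data

### Proof of Theorem 2

By (6) and a dyadic decomposition in $\Delta$,
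$$\sum_{B_r(x)}\Delta^{-\kappa}\le Cr^{d-\min\{\kappa,1\}}\qquad(r\ge1,\ \kappa>0,\ \kappa\ne1).$$
Split the sum defining $J_\beta$ into the ball $|z-x|\le\Delta(x)/2$ and dyadic annuli outside it. For $0<\beta<\min\{\kappa,1\}$ this gives
$$J_\beta\Delta^{-\kappa}\le C\Delta^{\beta-\min\{\kappa,1\}}.$$
Also $J_\beta1\le CN^\beta$.

We now extend $g$. If $\Gamma_D=\emptyset$, take $h=0$. If $\theta=1$, extend $g$ by any one of its values. Then $|Dh|\le C\sigma\Delta^{-2}$.

If $\theta<1$, extend $g$ componentwise to $\tilde g$ on $\mathbb R^d$ with $C^{0,1-\theta}$ seminorm at most $C\sigma$. Let $\phi$ be a standard mollifier and $t(x)=\operatorname{dist}(x,\Lambda_D)$. Put
$$h(x)=\int\tilde g(x+t(x)z)\phi(z)\,dz .$$
Then $h=g$ on $\Lambda_D$, $|h-\tilde g|\le C\sigma t^{1-\theta}$, and $|\nabla h|\le C\sigma t^{-\theta}$ almost everywhere. Using the first bound where $t\le2L$ and the second elsewhere, we get $|Dh|\le C\sigma(1+t)^{-\theta}\le C\sigma\Delta^{-\theta}$.

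In all cases, for $\beta\in\{\eta,2\eta\}$,
$$J_\beta b\le C\big(\sigma\Delta^{\beta-\theta}+\mu\Delta^{\beta-1}+N^{\beta-\alpha}\big).$$
So Theorem 1 applies when $\sigma+\mu$ is small and $N$ is large, and (2) gives (4). Since $\|\Delta^{-2}\|^2\le CN^{d-1}$, (2) also gives (5). ∎

### The exponent $\theta=0$ is not allowed

Let $\Omega$ be the unit disc, with $\Gamma_F=\emptyset$. Take $\mathcal R=\{\pm e_1,\pm e_2\}$, $W(\xi)=\frac12|\xi|^2$, $y(z)=z$ and $g(x)=\sigma|x_1|e_1$, with any $\sigma>0$. The unique equilibrium displacement $u$ is discrete harmonic.

Suppose $\max|Du|$ stayed bounded along a sequence $N\to\infty$. Then a subsequence of $N^{-1}Iu(N\cdot)$ would converge to a Lipschitz harmonic function with boundary values $\sigma|\cos\vartheta|e_1$. The radial derivative of that harmonic function at $\vartheta=\pi/2$ is
$$-\frac{8\sigma}{\pi}\sum_{k\ge1}\frac{k\,r^{2k-1}}{4k^2-1}\,e_1,$$
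which is unbounded as $r\to1$. Hence $\max|Du|\to\infty$.

### The data of Braun and Schmidt are covered

Assume the hypotheses of [5, Theorem 5.1]. We use its notation: $S_\varepsilon$ is mollification, $T_\varepsilon$ is discrete harmonic extension, and $\tilde f$ is the cell average of $f$. Then (A1)–(A4) hold with $\alpha=1/2$, and $\mu=0$. Take
$$h=N\big(S_\varepsilon y-y+T_\varepsilon(g_{\rm atom}-S_\varepsilon y)\big)(\varepsilon\,\cdot).$$

By Riesz representation, $f_{\rm atom}-\tilde f$ corresponds to a field of norm at most $K_2\varepsilon^{\gamma-d/2}$. The difference between the load $\tilde f$ and $\ell_N$ is the integral of $\varepsilon f(\varepsilon\cdot)$ against the difference of the piecewise constant and multilinear interpolants. It therefore corresponds to a field bounded by $C\varepsilon^{1/2}\|f\|_{L^{2d}}$. Hence
$$b\le b_1+C\varepsilon^{1/2},\qquad\|b_1\|\le2K_2\varepsilon^{\gamma-d/2}.$$

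Take $\eta=1/8$. Since $k_{1/4}\in\ell^2(\mathbb Z^d)$, we get $J_{2\eta}b\le C(K_2+\varepsilon^{1/4})$. So Theorem 1 applies for small $K_2$ and $\varepsilon$.

By [5, §§5.3–5.4], the residual of $S_\varepsilon y$ with load $\tilde f$ is $O(\varepsilon^2)$ in discrete $H^{-1}$. With this, (3) for $\hat w=0$ gives $\|y_{\rm atom}-S_\varepsilon y\|_{h^1_\varepsilon}\le C\varepsilon^\gamma$, which is the rate in [5].

## 7. Pair interactions

### Proof of Proposition 3

Hypothesis (A1) and the bound $\mu\le Cm$ are immediate. At $\xi=A_1\rho+O(m)$, the Hessian of $\xi\mapsto V_\rho(|\xi|)$ in the direction $\zeta$ is at least
$$c\,\mathbf 1_{\mathcal R_1}(\rho)\,|A_1\rho\cdot\zeta|^2-Cm|\zeta|^2 .$$
For small $m$, it therefore suffices to prove coercivity for the first term.

For a cube $\square$, let $e_\square^2$ be the sum of $|A_1\rho\cdot(\varphi(x+\rho)-\varphi(x))|^2$ over the pairs of vertices $x,x+\rho$ with $\rho\in\mathcal R_1$. By rigidity and finite dimensionality, there are a skew matrix $S_\square$ and a vector $p_\square$ with
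$$\varphi(x)=S_\square A_1x+p_\square+O(e_\square)$$
at the vertices. Hence the multilinear interpolant satisfies
$$\int_\square|\operatorname{sym}(A_1^T\nabla I\varphi)|^2\le Ce_\square^2 .$$
Korn's inequality on $\mathbb R^d$ now gives (A2).

Applied to affine $\varphi$, the same bound gives
$$D^2W_{\rm CB}(\nabla y)[B,B]\ge c|\operatorname{sym}(A_1^TB)|^2-Cm|B|^2 .$$
Korn's inequality on $\Omega$ then gives (A4). Indeed, the maps $SA_1z+p$ with $S\neq0$ are excluded by the condition on $\Gamma_D$, or are controlled by $\omega$ uniformly for $A_0$ near $A_1$.

For (A3), let $\mathcal C$ be the set of cubes meeting $\Omega_N$. Fix two balls in $\Omega$ with disjoint closures. If $M$ is large, then for each $\varphi$ in (A3), the function $I\varphi$ vanishes near $N\Gamma_D$ and on the $N$-fold dilate of one of these balls. Extend $\varphi$ by zero to all vertices of cubes in $\mathcal C$. Korn's inequality on $\Omega$, after rescaling, gives
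$$\int_{\Omega_N}|\nabla I\varphi|^2\le C\sum_{\mathcal C}e_\square^2 .$$

Two points of $\Omega_N$ at bounded distance are joined in $\Omega_N$ by a curve of bounded length that avoids lattice faces of codimension two. So two cubes of $\mathcal C$ at bounded distance are joined by a bounded chain of face-adjacent cubes of $\mathcal C$.

For face-adjacent cubes we have $|S_\square-S_{\square'}|\le C(e_\square+e_{\square'})$, because a skew matrix is determined by its restriction to a hyperplane. Each cube of $\mathcal C$ is at bounded distance from a cube contained in $\Omega_N$. Summing along chains, we obtain
$$\|D\varphi\|^2\le C\sum_{\mathcal C}\big(|S_\square|^2+e_\square^2\big)\le C\int_{\Omega_N}|\nabla I\varphi|^2+C\sum_{\mathcal C}e_\square^2\le C\sum_{\mathcal C}e_\square^2 .$$
This gives (A3). ∎

### The boundary layer occurs, and the rate in (5) is sharp

Take the floating Friesecke–Theil crystal [10]. Here $d=2$, and harmonic springs of rest lengths $1$ and $\sqrt2+\kappa$ join nearest and diagonal neighbours, with $\kappa\ne0$ small and fixed. In the stress-free state $A_0=r^*\mathrm{Id}$, the two bond tensions satisfy $t_1+\sqrt2\,t_2=0$, and $|t_2|$ is comparable to $|\kappa|$ and to $\mu$.

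Near a boundary point with normal $(1,1)/\sqrt2$, the set $\Lambda$ is a descending staircase with at least $cN$ re-entrant corners. At such a corner $x$, the only missing neighbour is $x+e_1+e_2$. So in the state $Y$, the force on $x$ has modulus $|t_2|$.

This force vanishes in the state $Y+u$, so $|Du(x)|\ge c\mu$ at each of these corners. Thus the surface strain does not tend to zero, and
$$N^{-d/2}\|Du\|\ge c\mu N^{-1/2}.$$

## 8. Proof of Theorem 4

Use Theorem 2 with $\alpha=\theta=1$ and $\eta=1/4$. It gives
$$|Du_N|\le C\big(\mu\Delta^{-3/4}+N^{-3/4}\big)\le C\Delta^{-3/4}.$$

**Part (i).** Take two sequences $(N,x_N)$ and $(N',x'_{N'})$ with the same limit $(\nu,t)$. After translating $x_N$ and $x'_{N'}$ to the origin, both signed distance functions converge locally uniformly to $z\mapsto t-z\cdot\nu$. No lattice point lies on $\{z\cdot\nu=t\}$. So on every fixed ball, both sets of atoms eventually coincide with $\Lambda_{\nu,t}$.

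Fix $z\in\Lambda_{\nu,t}$ and $r\ge|z|+|t|+3L$. Let $v$ be the difference of the two translated displacements on $B_{3r}(0)$, extended by zero. Subtract the two equilibrium equations. This shows that $v$ is a solution in $B_r(z)$ with datum $0$, for the coefficients
$$\tilde K_x=\int_0^1\nabla^2W_x\big(DY+\lambda Du_N+(1-\lambda)Du_{N'}\big)\,d\lambda\quad\text{on }B_{r+L}(z),$$
with $\tilde K=K$ elsewhere.

On $B_{r+L}(z)$ we have $|\tilde K-K|\le C\mu\Delta^{-3/4}+o(1)$. So for small $m$, the form is eventually admissible. Proposition 10 and (6) give
$$\limsup|Dv(z)|^2\le Cr^{1/4}\,r^{-d}\,r^{d-1}=Cr^{-3/4}.$$
Since $r$ is arbitrary, $Dv(z)\to0$. Applied to two subsequences of one bounded sequence, this proves convergence. Applied to two different sequences, it shows that the limit depends only on $(\nu,t)$.

**Part (ii).** For $x\in\Lambda$ put
$$\psi_N(x)=W_x(DY+Du_N)-\nabla W_x(DY+Du_N)\cdot Du_N-W_{\rm CB}(A_0),$$
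and put $\psi_N=0$ on the rest of $\mathbb Z^d$. Since $E'(u_N)u_N=0$, the sum $\sum\psi_N$ equals the energy minus $W_{\rm CB}(A_0)\#\Lambda$.

At bulk sites, Taylor's formula gives $|\psi_N|\le C|Du_N|^2$. At the other sites $\psi_N$ is bounded. Hence $|\psi_N|\le C\Delta^{-3/2}$, and (6) gives
$$N^{1-d}\sum_{\Delta>t_0}|\psi_N|\le Ct_0^{-1/2}.$$
Along sequences as in (i), $\psi_N(x_N)$ converges to a limit $\psi(\nu(p),t)$. Define
$$\gamma_{\rm s}(\nu)=\int_{\mathbb R}\psi(\nu,t)\,dt.\tag{16}$$

We claim that the measures
$$\mathfrak m_N=N^{1-d}\sum_{x\in\mathbb Z^d}\delta_{(x/N,\ \operatorname{sd}_N(x))}$$
converge vaguely to $dS|_{\partial\Omega}\otimes dt$. To see this, fix a bounded interval $\mathcal I$ and a continuous function $\phi$ on $\mathbb R^d$. Let $\kappa_R$ be the volume of a $(d-1)$-ball of radius $R$. For $p\in\partial\Omega$ put
$$n_{N,R}(p)=\kappa_R^{-1}\,\#\{x\in\mathbb Z^d\cap B_R(Np):\operatorname{sd}_N(x)\in\mathcal I\}.$$
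By (6), these functions are uniformly bounded.

If $\operatorname{sd}_N(x)\in\mathcal I$, then $\partial\Omega_N\cap B_R(x)$ has area $\kappa_R(1+O(R^{-1})+o(1))$, uniformly in $x$, as $N\to\infty$ with $R$ fixed. Fubini's theorem therefore gives
$$\int_{\partial\Omega}\phi\,n_{N,R}\,dS=\int_{\mathbb R^d\times\mathcal I}\phi\,d\mathfrak m_N+O(R^{-1})+o(1).$$

As $N\to\infty$, the region counted by $n_{N,R}(p)$ lies between two flat slabs in $B_R(Np)$ with normal $\nu=\nu(p)$ and thickness tending to $|\mathcal I|$. For almost every $p$, some ratio $\nu_i/\nu_j$ is irrational. Count the lattice points of a slab in columns parallel to $e_j$, and apply Weyl's equidistribution theorem in the direction $e_i$. The resulting count is uniform in the position of the slab, so
$$\lim_{R\to\infty}\limsup_{N\to\infty}\big|n_{N,R}(p)-|\mathcal I|\big|=0\qquad\text{for almost every }p .$$
Fatou's lemma and dominated convergence prove the claim.

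In particular, every $(p,t)$ is a limit of points in the supports of the $\mathfrak m_N$. So $\psi(\nu(p),t)$ is defined on the set $\{t\notin\nu(p)\cdot\mathbb Z^d\}$, which has full measure. It is continuous there by a diagonal argument.

Finally we use the extended continuous mapping theorem [17, Theorem 1.11.1] in the following form. Suppose finite measures $\mathfrak m_N$ converge weakly to $\mathfrak m$, and the functions $g_N$ are uniformly bounded. Suppose $g_N(z_N)\to g(z)$ whenever points $z_N\in\operatorname{supp}\mathfrak m_N$ converge, along a subsequence, to a point $z$ of a fixed set of full measure. Then $\int g_N\,d\mathfrak m_N\to\int g\,d\mathfrak m$.

Apply this on $\{|t|<t_0\}$ and let $t_0\to\infty$, using the tail bound above. We obtain
$$N^{1-d}\sum_x\psi_N(x)\to\int_{\partial\Omega}\gamma_{\rm s}(\nu)\,dS.\qquad∎$$
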